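\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\overline{\partial}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Bulk}{\mathscr{S}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Thinned Coulomb gases: the transition to Poisson statistics\\ on droplets with rough boundary}
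\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study linear statistics of the planar Coulomb gas at $\beta=2$ when each particle is deleted independently. For real-analytic potentials and $C^3$ test functions supported in the bulk, Lambert showed that the fluctuations pass from an $H^1$-Gaussian noise to a white noise through a Gaussian plus Poisson regime. We prove this transition on the whole plane, for test functions in $W^{1,s}$ with $s>2$ and continuous potentials which are $C^2$ in the bulk. The hypotheses on the droplet are topological, and no regularity of its boundary is needed. The result is new even without thinning, where it extends the central limit theorem to droplets with cusps, double points or fractal boundary. We also obtain the transition at all mesoscopic scales, in the bulk and at regular boundary points. The proof rests on a sharp M\"obius-invariant variance inequality which holds for every weight.
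\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Write $dA=dx\,dy/\pi$ and $\Delta=\p\pb$. Let $V:\C\to\R$ be continuous and such that, for some $\kappa>0$,
\begin{equation}\label{growth}
V(z)\ge(1+\kappa)\log|z|\qquad\text{for all large }|z| .
\end{equation}
The Coulomb gas at inverse temperature $\beta=2$ is the determinantal process $\Xi=\sum_{k=1}^N\delta_{\lambda_k}$ whose points have joint law proportional to
\begin{equation}\label{gas}
\prod_{j<k}|\lambda_j-\lambda_k|^2\prod_{k=1}^N e^{-2NV(\lambda_k)}dA(\lambda_k).
\end{equation}
Its equilibrium measure $\mu_V$ has a compact support $S_V$, the \emph{droplet}. For a suitable constant $c_V$, the function $\check V(z)=\int\log|z-w|\,d\mu_V(w)+c_V$ is continuous and satisfies $\check V\le V$, with equality on $S_V$ \cite[Chapter~I]{ST}. The \emph{coincidence set} is $S_V^*=\{V=\check V\}$. The large deviation principle \cite{Hardy} implies that for every bounded continuous $g$,
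\begin{equation}\label{LLN}
N^{-1}\E\,\Xi(g)\to\int g\,d\mu_V .
\end{equation}
We define the \emph{bulk} $\Bulk_V$ as the set of points with a neighborhood contained in $S_V$ on which $V$ is $C^2$ and $\Delta V>0$. There $\mu_V$ has density $\varrho_V=2\Delta V$.

\medskip

The \emph{thinned} gas $\widehat\Xi$ is obtained by deleting each point independently with probability $q_N$. This model goes back to Bohigas and Pato \cite{BP}, and Berggren and Duits \cite{BeD} analyzed its mesoscopic fluctuations for the circular unitary ensemble. Lambert \cite[Theorem~1.1]{Lambert} found the transition for the gas \eqref{gas} when $V$ is real-analytic and $f\in C^3_c(\Bulk_V)$. He predicted that the support condition can be dropped if, in the Gaussian term, $f$ is replaced by its harmonic extension from the droplet.

The main difficulty in such an extension is already present without thinning. The central limit theorem (CLT) up to the boundary was proved by Rider and Vir\'ag \cite{RV} for the Ginibre ensemble and $C^1$ test functions. Ameur, Hedenmalm and Makarov \cite{AHM15} proved it for real-analytic $V$ with a connected, smoothly bounded droplet. Lebl\'e and Serfaty \cite{LS} treated all $\beta$, assuming several derivatives of $V$ and $f$ and a regular free boundary; see also \cite{BBNY,Serfaty}. Berman \cite[Theorem~1.5]{Berman} allows $C^{1,1}$ potentials and Lipschitz test functions, but these must be supported in the bulk. The recent works on disconnected droplets \cite{AC} and on higher cumulants \cite{BLS} assume analytic boundary curves. However, even analytic potentials produce cusps and double points \cite{AKMW}, and we know of no general CLT for test functions which cross such a boundary.

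In this paper we remove every regularity assumption on the boundary. The proof uses neither Ward identities nor asymptotics of the correlation kernel at the edge.

\medskip

We equip the Riemann sphere $\Ch$ with the chordal distance
\[
d(z,w)=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}} .
\]
Fix $2<s<\infty$. Let $W^{1,s}$ be the real Sobolev space on $\Ch$, and let $[f]_s$ be the $L^s$ norm of the spherical gradient of $f$. This space consists of continuous functions and contains all compactly supported Lipschitz functions on $\C$. We set
\[
\langle f,g\rangle=\frac14\int_\C\nabla f\cdot\nabla g\,dA,\qquad \|f\|_{H^1}^2=\langle f,f\rangle\le C[f]_s^2 .
\]
Given a connected compact set $S\subset\Ch$ with more than one point, $f^\dagger$ is the continuous function on $\Ch$ which equals $f$ on $S$ and is harmonic on $\Ch\setminus S$. If $f$ has compact support in the interior of $S$, then $f^\dagger=f$, and we keep this convention when $S$ is disconnected.

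Let $\X$ be the centered Gaussian noise with covariance $\langle\cdot,\cdot\rangle$. Let $\Lambda_\eta$ be an independent centered Poisson process with intensity $\eta$, so that $\log\E e^{\Lambda_\eta(f)}=\int(e^f-1-f)\,d\eta$. The symbol $\Rightarrow$ means that the Laplace transforms converge on all of $\R$. This implies convergence in distribution and of all moments.

\subsection{Main results for planar Coulomb gases}

Our hypothesis on the droplet is the following.
\begin{itemize}
\item[(H)] $S_V^*$ is connected and is the closure of $\Bulk_V$, and $\Bulk_V$ has finitely many components.
\end{itemize}
In this case $S_V=S_V^*$, and harmonic extensions are taken from this set.

\begin{theorem}\label{thm:global}
Let $f\in W^{1,s}$. Suppose that \textup{(H)} holds, or that $f$ has compact support in $\Bulk_V$. Let $q_N\to0$ and $T_N=Nq_N$. Then, with $\eta=\mu_V$,
\begin{align}
\widehat\Xi(f)-\E\,\widehat\Xi(f)&\Rightarrow\X(f^\dagger)&&\text{if }T_N\to0,\label{reg1}\\
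\widehat\Xi(f)-\E\,\widehat\Xi(f)&\Rightarrow\X(f^\dagger)+\Lambda_{\tau\eta}(-f)&&\text{if }T_N\to\tau\in(0,\infty),\label{reg2}\\
\frac{\widehat\Xi(f)-\E\,\widehat\Xi(f)}{\sqrt{T_N}}&\Rightarrow\mathcal N\Big(0,\int f^2d\eta\Big)&&\text{if }T_N\to\infty.\label{reg3}
\end{align}
\end{theorem}

The transition is governed by a Szeg\H{o}-type formula which is uniform in the deletion probability.

\begin{theorem}\label{thm:szego}
Let $V$ and $f$ be as in Theorem~\ref{thm:global}, and put $f_q=\log(q+(1-q)e^f)$. Uniformly in the deletion probability $q\in[0,1]$, as $N\to\infty$,
\begin{equation}\label{szego}
\log\E\, e^{\widehat\Xi(f)-\E\,\widehat\Xi(f)}=\E\,\Xi\big(f_q-(1-q)f\big)+\tfrac12\|(f_q)^\dagger\|_{H^1}^2+o(1).
\end{equation}
\end{theorem}

Theorem~\ref{thm:global} contains \cite[Theorem~1.1]{Lambert} and proves the prediction made there under (H). For $q=0$, formula \eqref{szego} is the CLT for the gas itself.

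Hypothesis (H) allows cusps, double points, holes and zeros of $\Delta V$. In fact, \emph{every bounded domain $\Omega$ is the bulk of a $C^\infty$ potential satisfying} (H). To see this, take a smooth probability density $\varrho$ with $\{\varrho>0\}=\Omega$, and a smooth $W\ge0$ with $\{W=0\}=\overline\Omega$ and $W=|z|^2$ near infinity. For
\[
V(z)=\int\log|z-w|\,\varrho(w)\,dA(w)+W(z),
\]
the variational conditions give $\mu_V=\varrho\,dA$, $S_V^*=\overline\Omega$ and $\Bulk_V=\Omega$. So the boundary may be fractal or have positive area.

Some hypothesis like (H) is necessary. If $S_V$ is disconnected, or if $S_V^*\neq S_V$, the fluctuations can have a discrete non-Gaussian part \cite{AC}. Note also that we center at the exact mean. We obtain neither its $O(1)$ correction nor a rate of convergence.

\medskip

We turn to mesoscopic scales. Suppose that $V\in C^2(\C)$ and write $\varrho_V(x_0)=2\Delta V(x_0)$ also at boundary points. We call $x_0\in\p S_V$ \emph{regular}, with outer unit normal $\n\in\C$, if $\Delta V(x_0)>0$ and
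\begin{equation}\label{regular}
r^{-2}(V-\check V)(x_0+rz)\to\varrho_V(x_0)\,\big(\Re(z\overline{\n})\big)_+^2\qquad\text{locally uniformly as }r\downarrow0 .
\end{equation}
This is the usual notion from the obstacle problem \cite{Caffarelli}.

\begin{theorem}\label{thm:meso}
Let $V\in C^2(\C)$. Let either $x_0\in\Bulk_V$ and $\Omega=\C$, or $x_0$ be a regular boundary point and $\Omega=\{\Re(z\overline\n)<0\}$. Let $L_N\to\infty$ with $L_N=o(\sqrt N)$, let $f\in W^{1,s}$ have compact support in $\C$, and put $f_N(z)=f(L_N(z-x_0))$. If $q_N\to0$, then \eqref{reg1}--\eqref{reg3} hold with $\widehat\Xi(f_N)$ in place of $\widehat\Xi(f)$, where
\[
T_N=Nq_NL_N^{-2}\varrho_V(x_0),\qquad d\eta=\mathbf 1_\Omega\,dA,
\]
and $f^\dagger$ is the harmonic extension from the closure of $\Omega$ in $\Ch$.
\end{theorem}

The bulk case extends \cite[Theorems~1.2 and~1.3]{Lambert}. Without thinning and for smoother data, it is also known for general $\beta$ \cite{LS,BBNY,Serfaty}. The boundary case appears to be new for general $V$, even without thinning. There, Plancherel's formula gives
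\[
\|f^\dagger\|_{H^1}^2=\frac14\int_\Omega|\nabla f|^2dA+\int_0^\infty u\,\Big|\int_\R f(it\n)e^{-2\pi iut}dt\Big|^2du .
\]
So the critical limit is the sum of three independent terms: an $H^1$ noise in a half-plane, the $H^{1/2}$ noise of Hermitian matrices on its boundary, and a Poisson process. Inside $\Omega$ the regularity of $f$ can be lowered to $H^1$; see Proposition~\ref{prop:H1}.

\medskip

The key to these results holds for every weight and every $N$. Let $\omega$ be a measure on $\C$ such that the polynomials of degree less than $N$ form an $N$-dimensional subspace $\Pol_N$ of $L^2(\omega)$. Let $K$ be the reproducing kernel of $\Pol_N$. The \emph{polynomial ensemble} of $\omega$ is the determinantal process with kernel $K$, that is, \eqref{gas} with $\omega$ in place of $e^{-2NV}dA$.

\begin{theorem}\label{thm:ineq}
For every polynomial ensemble $\Xi$ and every M\"obius transformation $m$,
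\begin{equation}\label{mobius}
\iint d\big(m(z),m(w)\big)^2\,|K(z,w)|^2\,d\omega(z)\,d\omega(w)\le\frac{N}{N+1}.
\end{equation}
Moreover, there is a constant $C_s$ depending only on $s$ such that for all $f\in W^{1,s}$,
\begin{equation}\label{subgauss}
\Var\Xi(f)\le C_s[f]_s^2,\qquad\log\E\,e^{\Xi(f)-\E\,\Xi(f)}\le\tfrac12C_s[f]_s^2 .
\end{equation}
\end{theorem}

Equality holds in \eqref{mobius} for the spherical ensemble and $m(z)=z$, because the left side is then $N^2\int_0^1t(1-t)^{N-1}dt$. The bounds \eqref{subgauss} fail for $s=2$, since $\omega$ may have atoms. On the real line, variance bounds for Lipschitz functions follow from the Christoffel--Darboux formula \cite{PS,BrD}. In the plane, Berman \cite{Berman19} proved sub-Gaussian estimates with an error term which vanishes for the spherical ensemble. We have not found \eqref{mobius} in the literature.

\subsection{Results for general point processes}

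If one only asks for convergence in distribution, the passage from a CLT to the transition needs no determinantal structure.

\begin{theorem}\label{thm:transfer}
Let $\Xi_N$ be arbitrary point processes and $f_N$ uniformly bounded functions with $\E\,\Xi_N(|f_N|)<\infty$. Suppose that $\Xi_N(f_N)-\E\,\Xi_N(f_N)$ converges in distribution to a random variable $\mathrm Z$. Suppose also that there are $M_N\to\infty$, a measure $\eta$ and a bounded $f\in L^2(\eta)$ such that
\[
M_N^{-1}\Xi_N(f_N^k)\to\int f^kd\eta\qquad\text{in probability, for all }k\ge2 .
\]
If $q_N\to0$ and $T_N=q_NM_N$, then \eqref{reg1}--\eqref{reg3} hold in distribution for $\widehat\Xi_N(f_N)$, with $\X(f^\dagger)$ replaced by a copy of $\mathrm Z$ independent of $\Lambda_{\tau\eta}$.
\end{theorem}

This is elementary. For bounded test functions, it gives the distributional part of \cite[Theorem~2.2]{Lambert} without the cumulant estimates assumed there. It also gives the transition at any $\beta>0$, in dimension $1$ or $2$, wherever the CLT and the law of large numbers are known, as in \cite{Johansson,LS,BBNY}. Our new CLTs, on the other hand, are limited to $\beta=2$.

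\subsection{Overview of the rest of the paper}

In Section~\ref{sec:general} we prove Theorem~\ref{thm:ineq} and deduce a general criterion for the transition, Theorem~\ref{thm:main}. In Section~\ref{sec:coulomb} we check it for the Coulomb gas, which proves Theorems~\ref{thm:global}--\ref{thm:meso}. Section~\ref{sec:transfer} contains the proof of Theorem~\ref{thm:transfer}, and Appendix~\ref{app} that of an approximation lemma.

Several ingredients are borrowed. Deducing a CLT from variance asymptotics for tilted weights follows Berman \cite{Berman}, who also bounds the variance from below by the Dirichlet integral over the bulk. The $\pb$-estimates of Section~\ref{sec:coulomb} are standard \cite{Berman,AHM10}. Cauchy transforms were used for this problem in \cite{RV}, and test functions holomorphic off the droplet in \cite{AHM15,AC}.

Below, $D(a,r)$ denotes a Euclidean disc, $B(a,r)$ an open chordal ball, and $C$ a constant whose value may change.

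\section{Outline of the proof and a general criterion}\label{sec:general}

The idea is that the local Ginibre statistics in the bulk already saturate \eqref{mobius} when $m$ zooms in on a bulk point. This determines the limiting covariance of all Cauchy transforms of bulk-supported functions. The same inequality at boundary points shows that no variance concentrates on small sets. An approximation argument then reaches all test functions.

\subsection{The variance inequality}

Consider the polynomial ensemble of $\omega$, and let $\Pi$ be the orthogonal projection onto $\Pol_N$. For bounded complex functions $F,G$, put
\[
\En(F,G)=\frac12\iint\big(F(z)-F(w)\big)\overline{\big(G(z)-G(w)\big)}\,|K(z,w)|^2d\omega(z)\,d\omega(w),\qquad\En(F)=\En(F,F).
\]
For real functions this is the covariance of the linear statistics. Expanding the square gives
\begin{equation}\label{HS}
\En(F)=\|(1-\Pi)F\Pi\|_{\mathrm{HS}}^2 .
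\end{equation}
Tilting the law by $e^{\Xi(h)}$, for $h$ real and bounded, produces the polynomial ensemble of $e^h\omega$. We mark its objects by a superscript $h$. Let $\La(f)=\log\E\,e^{\Xi(f)-\E\,\Xi(f)}$ and $h_t=g+t(f-g)$. Differentiating twice, we get
\begin{equation}\label{tilt}
\La(f)=\int_0^1(1-t)\,\En^{tf}(f)\,dt,\qquad\La(f)-\La(g)=\int_0^1\!\!\int_0^1\En^{uh_t}(f-g,h_t)\,du\,dt .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Write $m=\ell_1/\ell_2$ with linearly independent affine functions $\ell_1,\ell_2$, and set $\sigma_i=\ell_i\,(|\ell_1|^2+|\ell_2|^2)^{-1/2}$. Lagrange's identity gives
\[
d(m(z),m(w))^2=1-\big|\sigma_1(z)\overline{\sigma_1(w)}+\sigma_2(z)\overline{\sigma_2(w)}\big|^2 .
\]
The operator $T=\sigma_1\Pi\overline{\sigma_1}+\sigma_2\Pi\overline{\sigma_2}$ on $L^2(\omega)$ is nonnegative and has trace $N$. Every function in its range is $(|\ell_1|^2+|\ell_2|^2)^{-1/2}$ times a polynomial of degree at most $N$. So $T$ has rank at most $N+1$, and $\tr T^2\ge N^2/(N+1)$ by the Cauchy--Schwarz inequality. The left side of \eqref{mobius} equals $N-\tr T^2$, which proves \eqref{mobius}.

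Now define
\[
d\nu=\tfrac12\,d(z,w)^2|K(z,w)|^2d\omega(z)\,d\omega(w),\qquad DF(z,w)=\frac{F(z)-F(w)}{d(z,w)},
\]
so that $\En(F)=\int|DF|^2d\nu$. The measure $\nu$ has mass at most $1/2$. We claim that for every chordal ball $B$ of radius $r$,
\begin{equation}\label{carleson}
\nu(B\times B)\le8r^2 .
\end{equation}
We may assume $r\le1/2$. Let $m_0$ be a rotation of the sphere which sends the center of $B$ to $0$, and let $m=m_0/(2r)$. Then $|m|\le1$ on $B$, so $d(m(z),m(w))\ge d(z,w)/(4r)$ for $z,w\in B$. Hence \eqref{carleson} follows from \eqref{mobius}.

Let $f\in W^{1,s}$ and $\lambda>0$. If $|Df(z,w)|>\lambda$, then by Morrey's inequality the ball $B=B(z,r)$ with $r=2d(z,w)$ satisfies $r^2\le C\lambda^{-s}\int_B|\nabla f|^s$, in the spherical metric. By Vitali's covering lemma there are disjoint balls $B_i$ of this family such that every ball of the family lies in some $5B_i$. Therefore
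\[
\nu(|Df|>\lambda)\le\sum_i\nu(5B_i\times5B_i)\le C\lambda^{-s}[f]_s^s .
\]
Since $s>2$, it follows that
\[
\En(f)\le\int_0^\infty2\lambda\min\big(1,C\lambda^{-s}[f]_s^s\big)\,d\lambda\le C_s[f]_s^2 .
\]
This bound applies equally to $\En^{tf}$, so \eqref{tilt} gives the second inequality in \eqref{subgauss}.
\end{proof}

By \eqref{tilt} and \eqref{subgauss}, every polynomial ensemble also satisfies
\begin{equation}\label{equicont}
|\La(f)-\La(g)|\le C_s[f-g]_s\big([f]_s+[g]_s\big).
\end{equation}

\subsection{The criterion}

Let $\Xi_N$ be a sequence of polynomial ensembles, with associated objects $\En_N$, $\La_N$, $\nu_N$. Let $\Omega\subset\C$ be a nonempty open set and $S$ its closure in $\Ch$. Harmonic extensions are taken from $S$. Consider two conditions.
\begin{itemize}
\item[(A)] For all real $h\in C^1(\Ch)$ and complex $F\in C^1(\Ch)$,
\[
\liminf_{N\to\infty}\En_N^h(F)\ge\int_\Omega|\pb F|^2dA .
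\]
\item[(B)] $S$ is connected, $\Omega$ has finitely many components, and $\E\,\Xi_N(\mathcal K)\to0$ for every compact $\mathcal K\subset\Ch\setminus S$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume \textup{(A)} and let $f\in W^{1,s}$. Suppose that \textup{(B)} holds, or that $f$ has compact support in $\Omega$.
\begin{enumerate}
\item[i)] Formula \eqref{szego} holds for $\Xi_N$, uniformly in $q\in[0,1]$.
\item[ii)] Suppose also that there are $M_N\to\infty$ and a measure $\eta$ such that, for every continuous $G:\R\to\R$ with $G(0)=0$,
\begin{equation}\label{mean}
M_N^{-1}\E\,\Xi_N(G\circ f)\to\int G\circ f\,d\eta\in\R .
\end{equation}
If $q_N\to0$ and $T_N=q_NM_N$, then \eqref{reg1}--\eqref{reg3} hold for $\widehat\Xi_N(f)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (A) involves only $\pb F$, although $\En_N^h(F)=\En_N^h(\overline F)$. This asymmetry is what produces the boundary term of the variance. A lower bound by the Dirichlet integral over $\Omega$ would not suffice for the argument below.
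\end{remark}

For complex $\psi\in C_c^\infty(\Omega)$, let $\mathcal C\psi(z)=\int\psi(a)(z-a)^{-1}dA(a)$. This function is smooth on $\Ch$ and $\pb\,\mathcal C\psi=\psi$. By Stokes' theorem, for every real $g\in H^1(\Ch)$,
\begin{equation}\label{stokes}
\langle\Re\mathcal C\psi,g\rangle=\Re\int\psi\,\p g\,dA .
\end{equation}
Let $\mathcal G$ be the closure in $C^1(\Ch)$ of the functions $c+\Re\mathcal C\psi$ with $c\in\R$ and $\psi\in C_c^\infty(\Omega)$. It contains every real $f\in C_c^\infty(\Omega)$, since $f=\mathcal C\pb f$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:approx}
Suppose that $S$ is connected and that $\Omega$ has finitely many components. For every real $g\in C^1(\Ch)$, there are $f_n\in\mathcal G$ which converge to $g^\dagger$ uniformly and in $H^1$. Moreover, $\|g^\dagger\|_{H^1}\le\|g\|_{H^1}$.
\end{lemma}

By density and the maximum principle, the last inequality extends to all $g\in W^{1,s}$.

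\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Steps 1--3 we fix a real $h\in C^1(\Ch)$ and show that
\begin{equation}\label{varlim}
\En_N^h(g)\to\|g^\dagger\|_{H^1}^2
\end{equation}
for all real $g\in C_c^\infty(\Omega)$, and under (B) for all real $g\in C^1(\Ch)$. It suffices to show that every subsequence has a further subsequence with this limit.

\medskip
\emph{Step 1: a limiting form.} View $\Ch$ as a sphere in $\R^3$ whose Euclidean distance is $d$. Let $\mathfrak Y$ be the closure of the set of triples $(z,w,e)$, where $z\ne w$ and $e\in\R^3$ is the unit vector pointing from $w$ to $z$. This space is compact. For $F\in C^1(\Ch)$, the quotient $DF$ extends continuously to $\mathfrak Y$. On $\{z=w\}$ it equals the derivative of $F$ at $z$ in the tangent direction $e$.

The measures $\nu_N^h$ lift to $\mathfrak Y$ and have mass at most $1/2$. Along a subsequence they converge weakly to a measure $\nu$, which still satisfies \eqref{carleson}. Along this subsequence,
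\[
\En_N^h(F,G)\to\En(F,G):=\int DF\,\overline{DG}\,d\nu\qquad\text{for all }F,G\in C^1(\Ch).
\]
By (A), the Hermitian form
\[
\mathcal D(F,G)=\En(F,G)-\int_\Omega\pb F\,\overline{\pb G}\,dA
\]
is nonnegative. It is also continuous on $C^1(\Ch)$. We write $\mathcal D(F)=\mathcal D(F,F)$.

\medskip
\emph{Step 2: Cauchy transforms.} For $a\in\Omega$ and $r>0$, consider the following smooth functions on $\Ch$:
\[
u_{a,r}(z)=\frac{\overline{z-a}}{r^2+|z-a|^2},\qquad v_{a,r}(z)=\frac{r}{r^2+|z-a|^2}.
\]
With $m(z)=(z-a)/r$, direct computation gives
\begin{gather*}
|u_{a,r}(z)-u_{a,r}(w)|^2+|v_{a,r}(z)-v_{a,r}(w)|^2=r^{-2}d(m(z),m(w))^2,\\
|\pb u_{a,r}|^2+|\pb v_{a,r}|^2=\frac{r^2}{(r^2+|z-a|^2)^3}.
\end{gather*}
By the first identity and \eqref{mobius}, $\En(u_{a,r})+\En(v_{a,r})\le1/(2r^2)$. The integral of the second expression over $\C$ is exactly $1/(2r^2)$. Since $\mathcal D(v_{a,r})\ge0$, we obtain
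\begin{equation}\label{deficit}
\mathcal D(u_{a,r})\le\int_{\C\setminus\Omega}\frac{r^2\,dA(z)}{(r^2+|z-a|^2)^3}\le\frac{r^2}{2\dist(a,\C\setminus\Omega)^4}.
\end{equation}
The right side is read as $0$ if $\Omega=\C$.

Let $\psi\in C_c^\infty(\Omega)$ and $F_r=\int\psi(a)\,u_{a,r}\,dA(a)$. As $\mathcal D^{1/2}$ is a continuous seminorm, \eqref{deficit} gives $\mathcal D(F_r)^{1/2}\le Cr$. Moreover, $F_r\to\mathcal C\psi$ in $C^1(\Ch)$ as $r\to0$. On compact subsets of $\C$, this holds because $F_r=\psi*u_{0,r}$ and $u_{0,r}\to1/z$ in $L^1_{\rm loc}$. Near infinity, $u_{a,r}\to(z-a)^{-1}$ smoothly in the coordinate $1/z$, uniformly for $a$ in the support of $\psi$.

Hence $\mathcal D(\mathcal C\psi)=0$. By the Cauchy--Schwarz inequality, $\mathcal D(\mathcal C\psi,g)=0$ for every real $g\in C^1(\Ch)$. Taking real parts and using \eqref{stokes}, we get $\En(\Re\mathcal C\psi,g)=\langle\Re\mathcal C\psi,g\rangle$. By continuity,
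\begin{equation}\label{isometry}
\En(f)=\|f\|_{H^1}^2\qquad\text{for all }f\in\mathcal G .
\end{equation}
In particular, \eqref{varlim} holds for $g\in C_c^\infty(\Omega)$.

\medskip
\emph{Step 3: the boundary.} Assume (B). Since $K(z,z)=\sup_{Q\in\Pol_N\setminus\{0\}}|Q(z)|^2/\|Q\|^2$, tilting by $h$ multiplies the intensity by at most $e^{2\|h\|_\infty}$. By the reproducing property and $d\le1$,
\[
\nu_N^h(\mathcal K\times\Ch)\le e^{2\|h\|_\infty}\E\,\Xi_N(\mathcal K)\to0
\]
for every compact $\mathcal K\subset\Ch\setminus S$. So $\nu$ is carried by $\{z\in S,\ w\in S\}$.

Let $g\in C^1(\Ch)$ be real and take $f_n$ from Lemma~\ref{lem:approx}. By \eqref{isometry}, the sequence $Df_n$ is Cauchy in $L^2(\nu)$. We show that its limit is $Dg$.

On $\{z\ne w\}$, we have $Df_n\to Dg$ $\nu$-almost everywhere, because $f_n\to g$ on $S$. Next, restrict $\nu$ to $\{z=w\}$ and project it to $\Ch$. By \eqref{carleson}, the resulting measure has a bounded density with respect to spherical area, and it is carried by $S$. Also $\nabla g^\dagger=\nabla g$ almost everywhere on $S$, since the Sobolev function $g^\dagger-g$ vanishes there. By conformal invariance of the Dirichlet integral,
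\[
\int_{\{z=w\}}|Df_n-Dg|^2d\nu\le C\int_S|\nabla(f_n-g^\dagger)|^2dA\to0 .
\]
Thus $\En(g)=\lim_n\En(f_n)=\lim_n\|f_n\|_{H^1}^2=\|g^\dagger\|_{H^1}^2$, which proves \eqref{varlim}.

\medskip
\emph{Step 4: Laplace transforms.} Apply \eqref{varlim} with $h=tg$. By \eqref{tilt}, \eqref{subgauss} and dominated convergence,
\begin{equation}\label{clt}
\La_N(g)\to\tfrac12\|g^\dagger\|_{H^1}^2
\end{equation}
for the same functions $g$. By \eqref{equicont} and density, \eqref{clt} extends to all $g\in W^{1,s}$ with compact support in $\Omega$, and under (B) to all $g\in W^{1,s}$.

\medskip
\emph{Step 5: thinning.} Averaging over the deletions gives $\E[e^{\widehat\Xi_N(f)}\,|\,\Xi_N]=e^{\Xi_N(f_q)}$. Hence
\begin{equation}\label{exact}
\log\E\,e^{\widehat\Xi_N(f)-\E\,\widehat\Xi_N(f)}=\La_N(f_q)+\E\,\Xi_N(b_q\circ f),
\end{equation}
where $b_q(x)=\log\big(1+q(e^{-x}-1)\big)+qx$, so that $b_q\circ f=f_q-(1-q)f$. The map $q\mapsto f_q$ is continuous from $[0,1]$ to $W^{1,s}$. Also $f_q$ vanishes wherever $f$ does, and $[f_q]_s\le[f]_s$. By \eqref{equicont}, the convergence \eqref{clt} is uniform on the compact family $\{f_q\}$. This proves i).

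For ii), note that as $q\to0$, uniformly for bounded complex $x$,
\begin{equation}\label{bq}
b_q(x)=q(e^{-x}-1+x)+O(q^2|x|^2).
\end{equation}
Fix $t\in\R$. If $T_N\to\tau\in[0,\infty)$, apply i) to $tf$. By \eqref{mean} and \eqref{bq}, the logarithm of the Laplace transform converges to
\[
\frac{t^2}2\|f^\dagger\|_{H^1}^2+\tau\int(e^{-tf}-1+tf)\,d\eta .
\]
This gives \eqref{reg1} and \eqref{reg2}. If $T_N\to\infty$, apply \eqref{exact} to $tf/\sqrt{T_N}$. The first term is $O(1/T_N)$ by \eqref{subgauss}. The second converges to $\frac{t^2}2\int f^2d\eta$ by \eqref{mean} and \eqref{bq}. This gives \eqref{reg3}.
\end{proof}

\section{Transition for planar Coulomb gases}\label{sec:coulomb}

\subsection{Estimates for the correlation kernel}

We treat all scales together.
\begin{itemize}
\item In the \emph{global} setting, let $x_0=0$, $L_N=1$, $\Omega=\Bulk_V$, $M_N=N$ and $\rho=\varrho_V$.
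\item In the \emph{mesoscopic} setting, let $x_0,L_N,\Omega$ be as in Theorem~\ref{thm:meso}, $M_N=NL_N^{-2}\varrho_V(x_0)$ and $\rho=1$.
\end{itemize}
In both cases $M_N\to\infty$. Put $\phi_N(z)=NV(x_0+z/L_N)$ and $\check\phi_N(z)=N\check V(x_0+z/L_N)$. The rescaled gas $\Xi_N=\sum_k\delta_{L_N(\lambda_k-x_0)}$ is the polynomial ensemble of $\omega_N=e^{-2\phi_N}dA$. After tilting by $h$, its intensity with respect to $dA$ is
\begin{equation}\label{extremal}
I_N^h(a)=e^{h(a)-2\phi_N(a)}\sup_{Q\in\Pol_N\setminus\{0\}}\frac{|Q(a)|^2}{\|Q\|^2},
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(e^h\omega_N)$. We write $I_N=I_N^0$.

On every compact subset of $\Omega$,
\begin{equation}\label{contact}
\check\phi_N=\phi_N\ \text{ for large }N,\qquad 2\Delta\phi_N/M_N\to\rho\ \text{ uniformly}.
\end{equation}
Only the first assertion, at a regular boundary point, needs an argument. By \eqref{regular}, the function $\xi_N=(\phi_N-\check\phi_N)/M_N$ converges to $(\Re z\overline\n)_+^2$ locally uniformly. Since $\check V$ is harmonic off $S_V$, on any bounded set we have $\Delta\xi_N\ge1/4$ where $\xi_N>0$, for large $N$. Suppose that $\xi_N(a)>0$. The maximum principle for $\xi_N-|z-a|^2/4$ on $D(a,\delta)\cap\{\xi_N>0\}$ gives $\sup_{\p D(a,\delta)}\xi_N\ge\delta^2/4$. For large $N$ this is impossible if $D(a,\delta)$ lies in a fixed compact subset of $\Omega$. This proves \eqref{contact}.

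\begin{lemma}\label{lem:dbar}
Let $\Phi\in H^1(\C)$ have compact support in an open set on which $\check\phi_N=\phi_N$ and $2\Delta\phi_N\ge c>0$. Then there is $Q\in\Pol_N$ such that
\[
\int|\Phi-Q|^2d\omega_N\le c^{-1}\int|\pb\Phi|^2d\omega_N .
\]
\end{lemma}

\begin{proof}
We use H\"ormander's estimate in the following form. Let $\varphi$ be continuous and subharmonic on $\C$, with $\Delta\varphi\ge c$ near the support of a compactly supported $g\in L^2$. Then $\pb u=g$ has a solution with $\int|u|^2e^{-\varphi}dA\le c^{-1}\int|g|^2e^{-\varphi}dA$. This is \cite[Theorem~2.2.1$'$]{Hormander} applied to $\varphi+\delta\log(1+|z|^2)$, followed by a weak limit as $\delta\to0$.

Take $\varphi=2\check\phi_N$ and $g=\pb\Phi$. The function $Q=\Phi-u$ is entire and belongs to $L^2(e^{-\varphi}dA)$. Since $\varphi=2N\log|z|+O(1)$ at infinity, $Q\in\Pol_N$. Finally, $\check\phi_N\le\phi_N$ everywhere, with equality on the support of $\Phi$.
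\end{proof}

\begin{lemma}\label{lem:local}
For all $a\in\Omega$ and real $h\in C^1(\Ch)$, we have $I_N^h(a)/M_N\to\rho(a)$. Moreover, condition \textup{(A)} holds.
\end{lemma}

\begin{proof}
Let $\epsilon_N=(M_N\rho(a))^{-1/2}$, let $d\gamma=e^{-|\zeta|^2}dA(\zeta)$, and write $D_R=D(0,R)$. By Taylor's formula for $V$, there are holomorphic polynomials $H_N$ such that
\[
(h-2\phi_N)(a+\epsilon_N\zeta)=-2\Re H_N(\zeta)-|\zeta|^2+o(1)
\]
locally uniformly in $\zeta$, with no error at $\zeta=0$. For a function $\Phi$, put $\Phi^\sharp(\zeta)=\epsilon_N\Phi(a+\epsilon_N\zeta)e^{-H_N(\zeta)}$. For fixed $R$ and uniformly in $\Phi$,
\begin{equation}\label{gauge}
\int_{D_R}|\Phi^\sharp|^2d\gamma=(1+o(1))\int_{D(a,R\epsilon_N)}|\Phi|^2e^hd\omega_N .
\end{equation}
By \eqref{extremal}, $\epsilon_N^2I_N^h(a)=\sup_Q|Q^\sharp(0)|^2/\|Q\|^2$.

The sub-mean value inequality gives $\gamma(D_R)|Q^\sharp(0)|^2\le(1+o(1))\|Q\|^2$. Letting $R\to\infty$, we get $\limsup\epsilon_N^2I_N^h(a)\le1$.

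For the lower bound, let $R\ge1$. Choose a smooth $\chi$ with $0\le\chi\le1$ and $|\nabla\chi|\le2$, equal to $1$ on $D_R$ and supported in $D_{R+1}$. Define $\Phi$ by $\Phi^\sharp=\chi$. Then $\|\Phi\|\le1+o(1)$ and $\|\pb\Phi\|^2\le C\epsilon_N^{-2}e^{-R^2}$. By \eqref{contact}, Lemma~\ref{lem:dbar} applies with $c=\epsilon_N^{-2}/2$. Since $h$ is bounded, it gives $Q\in\Pol_N$ with $\|\Phi-Q\|\le Ce^{-R^2/2}$ for large $N$, where $C$ does not depend on $R$. The function $(\Phi-Q)^\sharp$ is holomorphic on $D_1$, so $|1-Q^\sharp(0)|\le Ce^{-R^2/2}$. Letting $N\to\infty$ and then $R\to\infty$ proves that $\epsilon_N^2I_N^h(a)\to1$.

We now prove (A). Let $Q_a=K_N^h(\cdot,a)/K_N^h(a,a)^{1/2}$. Then $\|Q_a\|=1$ and $|Q_a^\sharp(0)|^2=\epsilon_N^2I_N^h(a)\to1$. By \eqref{HS},
\begin{equation}\label{dist}
\En_N^h(F)=\int_\C I_N^h(a)\,\dist(FQ_a,\Pol_N)^2\,dA(a),
\end{equation}
where the distance is taken in $L^2(e^h\omega_N)$. Put $m_R=\int_{D_R}|\zeta|^2d\gamma$, which tends to $1$ as $R\to\infty$. For entire $G$, rotation invariance gives
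\[
\int_{D_R}\zeta\,G\,d\gamma=0,\qquad\int_{D_R}|\zeta|^2G\,d\gamma=m_RG(0).
\]
On $D_R$ we have $F(a+\epsilon_N\zeta)=F(a)+\epsilon_N\p F(a)\zeta+\epsilon_N\pb F(a)\overline\zeta+o(\epsilon_N)$. Hence, for every $Q\in\Pol_N$,
\[
\int_{D_R}\zeta\,(FQ_a-Q)^\sharp\,d\gamma=\epsilon_N\big(m_R\,\pb F(a)\,Q_a^\sharp(0)+o(1)\big),
\]
and the error does not depend on $Q$. By the Cauchy--Schwarz inequality and \eqref{gauge}, the modulus of the left side is at most $(1+o(1))\,m_R^{1/2}\|FQ_a-Q\|$. Therefore
\[
\liminf_{N\to\infty}I_N^h(a)\dist(FQ_a,\Pol_N)^2\ge m_R|\pb F(a)|^2 .
\]
Let $R\to\infty$ and apply Fatou's lemma to \eqref{dist}.
\end{proof}

\begin{lemma}\label{lem:tail}
We have $I_N\le A_Ne^{-2(\phi_N-\check\phi_N)}$ on $\C$, where $A_N=e^{o(N)}$ in the global setting and $A_N=O(M_N)$ in the mesoscopic setting. In both settings, $I_N=O(M_N)$ uniformly on compact subsets of $\Omega$.
\end{lemma}

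\begin{proof}
We work with the unscaled gas, since rescaling divides the intensity by $L_N^2$. The sub-mean value inequality for $|Q|^2$ on $D(z,\delta)$ gives
\[
I_N(z)\le\delta^{-2}\exp\big(2N\osc_{D(z,\delta)}V\big).
\]
As $\delta$ is arbitrary, $\max_{S_V}I_N\le e^{o(N)}$. Where $V$ is $C^2$, apply the same inequality to $|Qe^{-N\ell}|^2$ with $\delta=N^{-1/2}$. Here $\ell$ is holomorphic and affine, and $\Re\ell$ is the first order Taylor polynomial of $V$ at $z$. This gives $I_N=O(N)$ locally uniformly.

For $Q\in\Pol_N$, the function $\log|Q|-N\check V$ is subharmonic off $S_V$ and tends to $-\infty$ at infinity. By the maximum principle,
\[
|Q|^2e^{-2N\check V}\le\max_{S_V}|Q|^2e^{-2NV}\le\|Q\|^2\max_{S_V}I_N .
\]
We conclude by \eqref{extremal}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:global} and~\ref{thm:szego}}

If $\Bulk_V$ is empty, then $f=0$ and there is nothing to prove. Otherwise, condition (A) holds by Lemma~\ref{lem:local}, and \eqref{mean} holds with $\eta=\mu_V$ by \eqref{LLN}. This settles the case where $f$ has compact support in $\Bulk_V$.

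Assume (H), so that $S=S_V^*$, and let $\mathcal K\subset\Ch\setminus S_V^*$ be compact. By continuity and \eqref{growth}, there is $c>0$ such that $V-\check V\ge c\log(2+|z|)$ on $\mathcal K\cap\C$. Lemma~\ref{lem:tail} gives
\[
\E\,\Xi(\mathcal K)\le e^{o(N)}\int_\C(2+|z|)^{-2cN}dA(z)\to0 .
\]
So (B) holds, and both theorems follow from Theorem~\ref{thm:main}.\qed

\subsection{Mesoscopic fluctuations: proof of Theorem~\ref{thm:meso}}

Condition (A) is again Lemma~\ref{lem:local}. At a bulk point $S=\Ch$, and (B) is trivial. At a regular boundary point, a compact set $\mathcal K\subset\Ch\setminus S$ is a compact subset of the open outer half-plane. By \eqref{regular}, $\xi_N\ge c>0$ on $\mathcal K$ for large $N$. Lemma~\ref{lem:tail} then gives $I_N\le CM_Ne^{-2cM_N}\to0$ on $\mathcal K$, so (B) holds.

In both cases $I_N/M_N$ is bounded and converges almost everywhere to $\mathbf 1_\Omega$. Since $f$ has compact support, \eqref{mean} holds with $d\eta=\mathbf 1_\Omega\,dA$ by dominated convergence. Theorem~\ref{thm:main} completes the proof.\qed

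\medskip

Inside $\Omega$ we can reach the largest class on which the limiting variance is finite.

\begin{proposition}\label{prop:H1}
In the global or the mesoscopic setting, let $f\in H^1(\C)$ have compact support in $\Omega$. Then the limits of Theorems~\ref{thm:global} and~\ref{thm:meso} hold in distribution, with $f^\dagger=f$.
\end{proposition}

\begin{proof}
Let $g\in H^1(\C)$ be supported in a fixed compact subset of $\Omega$, and let $(P_k)$ be an orthonormal basis of $\Pol_N$. Apply Lemma~\ref{lem:dbar} to each $gP_k$. By \eqref{HS}, \eqref{contact} and Lemma~\ref{lem:tail}, for large $N$,
\[
\En_N(g)=\sum_k\dist(gP_k,\Pol_N)^2\le\frac C{M_N}\int|\pb g|^2I_N\,dA\le C\|g\|_{H^1}^2 .
\]
Consequently,
\[
\Var\widehat\Xi_N(g)=(1-q_N)^2\En_N(g)+q_N(1-q_N)\,\E\,\Xi_N(g^2)\le C\|g\|_{H^1}^2+CT_N\|g\|_{L^2}^2 .
\]
The limiting random variables depend continuously on the test function in the same norms. The claim follows by approximating $f$ with its mollifications.
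\end{proof}

\section{Transition for general point processes}\label{sec:transfer}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $Z_N=\Xi_N(f_N)-\E\,\Xi_N(f_N)$ and $Y_N=\widehat\Xi_N(f_N)-(1-q_N)\Xi_N(f_N)$. The centered thinned statistic equals $(1-q_N)Z_N+Y_N$. For $t\in\R$ and large $N$, the independence of the deletions and \eqref{bq} give
\[
\E\big[e^{itY_N}\,\big|\,\Xi_N\big]=\exp\Xi_N\big(b_{q_N}(itf_N)\big)=\exp\bigg(q_N\sum_{k\ge2}\frac{(-it)^k}{k!}\Xi_N(f_N^k)+O\big(q_N^2t^2\,\Xi_N(f_N^2)\big)\bigg).
\]
We also have $|\Xi_N(f_N^k)|\le C^{k-2}\Xi_N(f_N^2)$.

If $T_N\to\tau<\infty$, the conditional characteristic function therefore converges in probability to the constant $\exp\big(\tau\int(e^{-itf}-1+itf)\,d\eta\big)$. It is bounded by $1$, so it converges in $L^1$. Since $Z_N$ is a function of $\Xi_N$, the pair $(Z_N,Y_N)$ converges in distribution to $(\mathrm Z,\Lambda_{\tau\eta}(-f))$ with independent components.

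If $T_N\to\infty$, replace $t$ by $t/\sqrt{T_N}$. Only the term $k=2$ survives, and the limit is $\exp(-\frac{t^2}2\int f^2d\eta)$. Finally, $Z_N/\sqrt{T_N}\to0$ in probability.
\end{proof}

\appendix
\section{Approximation by Cauchy transforms}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $\Omega_1,\dots,\Omega_k$ be the components of $\Omega$. Choose smoothly bounded connected open sets $U_{n,j}\Subset\Omega_j$ which increase to $\Omega_j$, and put $U_n=\bigcup_jU_{n,j}$. Let $\mathcal H$ be the real Hilbert space $H^1(\Ch)/\R$ with inner product $\langle\cdot,\cdot\rangle$. Let $\mathcal H_n$ be the closure in $\mathcal H$ of $\{\Re\mathcal C\psi:\psi\in C_c^\infty(U_n)\}$, and let $g_n$ be the orthogonal projection of $g$ onto $\mathcal H_n$. The spaces $\mathcal H_n$ increase, so $g_n$ converges in $\mathcal H$. Both $g_n$ and $g_n-g$ have norm at most $\|g\|_{H^1}$.

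Like every element of $\mathcal H_n$, the function $g_n$ is harmonic on $\Ch\setminus\overline{U_n}$. By \eqref{stokes}, $\nabla(g_n-g)=0$ on $U_n$. So $g_n-g$ equals a constant $c_{n,j}$ on $U_{n,j}$, and we normalize $g_n$ by $c_{n,1}=0$. Off $U_n$, the function $g_n$ is the variational solution of a Dirichlet problem with smooth boundary and $C^1$ data. Hence it is continuous on $\Ch$.

We show that $g_n\to g$ uniformly on $S$. Let $0<\delta<1/2$ be less than one third of the chordal diameter of each $U_{1,j}$. Take $n$ so large that, for each $j$, every point of $\overline{\Omega_j}$ is at distance less than $\delta^2$ from $U_{n,j}$. For $z\in\overline{\Omega_j}$ and $t\in[\delta^2,\delta]$, the circle $\p B(z,t)$ then meets the connected set $U_{n,j}$. On the other hand, the Cauchy--Schwarz inequality on circles gives the Courant--Lebesgue estimate
\[
\int_{\delta^2}^\delta\big(\osc_{\p B(z,t)}(g_n-g)\big)^2\frac{dt}t\le C\|g\|_{H^1}^2 .
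\]
So there is $t=t(z,n)\in[\delta^2,\delta]$ for which this oscillation is at most
\[
\theta=C\|g\|_{H^1}\big(\log(1/\delta)\big)^{-1/2} .
\]

If $z\in\overline{\Omega_i}\cap\overline{\Omega_j}$, this circle meets both $U_{n,i}$ and $U_{n,j}$, so $|c_{n,i}-c_{n,j}|\le\theta$. Since $S=\bigcup_j\overline{\Omega_j}$ is connected, we deduce that $|c_{n,j}|\le k\theta$ for all $j$. Therefore, for every $z\in S$, we have $|g_n-g|\le(k+1)\theta$ on $\overline{U_n}\cup\p B(z,t)$. The maximum principle for $g_n-g(z)$ on $B(z,t)\setminus\overline{U_n}$ gives
\[
|g_n(z)-g(z)|\le(k+1)\theta+\osc_{B(z,\delta)}g .
\]
The right side tends to $0$ with $\delta$, uniformly in $z$, which proves the claim.

By the maximum principle on $\Ch\setminus S$, the functions $g_n$ converge to $g^\dagger$ uniformly on $\Ch$. Their limit in $\mathcal H$ is therefore also $g^\dagger$, and $\|g^\dagger\|_{H^1}\le\|g\|_{H^1}$.

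It remains to regularize. Let $\vartheta_n$ be a smooth radial mollifier on $\C$ and put $f_n=g_n*\vartheta_n$. Take its support so small that $\overline{U_n}+\operatorname{supp}\vartheta_n\subset\Omega$, and that $f_n-g_n$ is at most $1/n$ in the uniform and $H^1$ norms. Choose $\psi_l\in C_c^\infty(U_n)$ and constants $c_l$ such that $c_l+\Re\mathcal C\psi_l\to g_n$ in $H^1(\Ch)$. Then
\[
c_l+\Re\mathcal C(\psi_l*\vartheta_n)=(c_l+\Re\mathcal C\psi_l)*\vartheta_n\to f_n\qquad\text{in }C^1(\Ch)\text{ as }l\to\infty .
\]
This is clear on compact subsets of $\C$. Near infinity, all these functions are harmonic and are unchanged by the convolution. Hence $f_n\in\mathcal G$.
\end{proof}

\end{document}
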